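\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GTrim}{GTrim}

\title{Robust Principal Component Analysis\\ up to the Sharp Sparsity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a $\mu$-incoherent $m\times n$ matrix of rank $r$ when an $\alpha$ fraction of every row and column is arbitrarily corrupted. The accelerated alternating projections of Cai, Cai and Wei cost $O(mnr)$ per iteration and are guaranteed to converge when $\alpha$ is at most of order $1/\max\{\mu r^2\kappa^3,\mu^{1.5}r^2\kappa,\mu^2r^2\}$, where $\kappa$ is the condition number. We give a deterministic variant with the same order of cost that converges linearly from any starting point when $\alpha\mu r<1/400$. We then determine the best possible constant. A new semidefinite program recovers the matrix whenever $\alpha\mu r<1/4$, and at $\alpha\mu r=1/4$ recovery is impossible. Under additive noise, the worst-case error of the program is optimal up to a factor of four. For $m=n$ and $\mu r$ at most a small power of $n$, subsampling attains every constant below $1/4$ within the cost of accelerated alternating projections.
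\end{abstract}

\section{Introduction}

Robust principal component analysis (RPCA) asks for a low rank matrix $L$ and a sparse matrix $S$, given
\[
D=L+S+N\in\R^{m\times n}.
\]
Here $S$ holds outliers of unknown position and size, and $N$ is dense noise, which is zero in the basic form of the problem. The first recovery guarantees were obtained by minimizing a weighted sum of the nuclear norm and the $\ell_1$ norm \cite{CLMW,CSPW,HKZ}. Netrapalli et al.\ \cite{NNSAJ} then analyzed a non-convex method, AltProj, which projects in turn onto low rank and sparse matrices.

Cai, Cai and Wei \cite{CCW} reduced the cost of an iteration to $O(mnr)$ by working in a tangent space of the manifold of rank-$r$ matrices. Their main theorem states that this method, AccAltProj, converges linearly from a suitable initialization if $N=0$ and
\begin{equation}\label{eq:old}
\alpha\lesssim\min\left\{\frac1{\mu r^2\kappa^3},\ \frac1{\mu^{1.5}r^2\kappa},\ \frac1{\mu^2r^2}\right\}.
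\end{equation}
The parameters are defined below. They list the improvement of \eqref{eq:old} and stability under noise as open problems. The order $1/(\mu r)$ is the best one can hope for, and other methods attain it \cite{HKZ,NNSAJ,CGJ}. The best constant we know of is $\alpha\mu r<1/8$, which follows from \cite{HKZ}.

This paper makes two contributions. The first is a modification of AccAltProj for which \eqref{eq:old} can be replaced by $\alpha\mu r<1/400$. It keeps the $O(mnr)$ cost, needs no initialization, and tolerates arbitrary noise. The second is the exact threshold: stable recovery is possible in polynomial time whenever $\alpha\mu r<1/4$, and no method can succeed on all instances with $\alpha\mu r=1/4$.

\subsection{Assumptions}

We use the model of \cite{CCW} without condition \eqref{eq:old}.

\paragraph{A1} \emph{The matrix $L$ has rank $r$, and its compact SVD $L=U\Sigma V^T$ satisfies}
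\[
\|e_i^TU\|_2^2\le\frac{\mu r}{m}\quad\text{and}\quad\|e_j^TV\|_2^2\le\frac{\mu r}{n}\qquad\text{\emph{for all }}i,j.
\]

\paragraph{A2} \emph{The support $\Omega$ of $S$ is $\alpha$-sparse, meaning that it has at most $a=\lfloor\alpha n\rfloor$ positions in each row and at most $b=\lfloor\alpha m\rfloor$ in each column.}

\medskip
We assume $\alpha<1$, and also $a,b\ge1$, since otherwise $S=0$. Nothing is assumed about $N$ or about the condition number $\kappa=\sigma_1(L)/\sigma_r(L)$. Our conditions involve only the product
\[
\eta:=\alpha\mu r .
\]

\subsection{Organization and Notation of the Paper}

Section~\ref{sec:alg} describes the algorithms, Section~\ref{sec:thm} states the theorems, and Section~\ref{sec:related} compares them with earlier work. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} says what remains open.

We write $P=UU^T$ and $Q=VV^T$. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$, and $\langle X,Y\rangle=\tr(X^TY)$. The operator $\cP_\Lambda$ sets the entries outside $\Lambda$ to zero, and
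\[
\|X\|_\alpha:=\max\{\|\cP_\Lambda X\|_F:\ \Lambda\text{ is $\alpha$-sparse}\}.
\]
This is a norm, and $\|X\|_\alpha\le\|X\|_F$. For a symmetric matrix $K$, the diagonal part is $\Diag(K)$, and $K_T$ is obtained by setting the rows and columns outside $T$ to zero. The semidefinite order is $\preceq$, and $X^+$ is the pseudoinverse. Costs count operations on real numbers, including comparisons and rounding. As in \cite{CCW}, small factorizations are charged their usual flop count, which is $O(nr^2)$ for the SVD of an $O(r)\times n$ matrix.

\section{Algorithms and Theoretical Results}

\subsection{Proposed Algorithms}\label{sec:alg}

\paragraph{Graded alternating projections.}
An iteration of AccAltProj consists of a trim, a cheap low rank projection and a thresholding step. Algorithm~\ref{alg:main} keeps this outline and changes each of the three operations.

\begin{algorithm}[h]
\caption{Graded Alternating Projections}\label{alg:main}
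\begin{algorithmic}[1]
\State \textbf{Input:} $D$, $r$, $\mu$, $\alpha$, and any $L_0$ of rank at most $r$ in SVD form, for example $L_0=0$.
\For{$k=0,1,2,\dots$}
\State $\wt L_k=\GTrim(L_k)$
\State $S_k=\mathcal T_\alpha(D-\wt L_k)$
\State $L_{k+1}=\mathcal F_r(D-S_k)$
\EndFor
\end{algorithmic}
\end{algorithm}

\emph{The graded trim $\GTrim$.} The trim of \cite{CCW} rescales whole rows of the singular vector matrices. An error in a weak singular direction then perturbs the strong directions too, which costs a factor $\kappa$. We instead cut each row from its weak end. Let $X=\wh U\wh\Sigma\wh V^T$, where $\wh U$ and $\wh V$ have $r$ orthonormal columns and $\wh\sigma_1\ge\dots\ge\wh\sigma_r\ge0$. Let $\wt U$ be the matrix whose non-zero entries have the same signs as in $\wh U$ and which satisfies
\begin{equation}\label{eq:trim}
\sum_{l\le t}\wt U_{il}^2=\min\Big\{\frac{2\mu r}{m},\ \sum_{l\le t}\wh U_{il}^2\Big\}\qquad\text{for all }i\le m,\ t\le r.
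\end{equation}
Set $\GTrim(X)=\wt U\wh\Sigma\wh V^T$. Forming this matrix costs $O(mnr)$.

\emph{The sparse projection $\mathcal T_\alpha$.} Given $R$, take the $(a+1)$-th largest magnitude in each row and the $(b+1)$-th largest in each column, and let $\zeta$ be the maximum of these numbers. Start from the $\alpha$-sparse set $\Lambda=\{(i,j):|R_{ij}|>\zeta\}$. If $\zeta>0$, visit the other positions in non-increasing order of the keys $\lfloor100mnR_{ij}^2/\zeta^2\rfloor$, and add a position to $\Lambda$ whenever $\Lambda$ stays $\alpha$-sparse. Set $\mathcal T_\alpha(R)=\cP_\Lambda R$. The keys are integers in $[0,100mn]$, so linear time selection and counting sort give a cost of $O(mn)$.

\emph{The low rank projection $\mathcal F_r$.} A tangent space projection discards any component of $L$ that is orthogonal to the current row and column spaces. We use the Frequent Directions sketch \cite{GLPW} in its place. Given $Y$, start with an empty matrix $B$ and read the rows of $Y$ in groups of $2r$, the last group possibly being smaller. Append each group to $B$, compute the singular values $\sigma_l$ and right singular vectors $w_l$ of the result, and replace $B$ by the matrix with rows
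\[
(\sigma_l^2-\sigma_{2r}^2)^{1/2}\,w_l^T,\qquad l<2r.
\]
Singular values beyond the rank count as zero. Let $W$ hold $r$ leading right singular vectors of the final $B$, and set $\mathcal F_r(Y)=YWW^T$. This takes $\lceil m/(2r)\rceil$ SVDs of matrices with at most $4r$ rows. The SVD of the output is obtained from that of $YW$. Hence a full iteration of Algorithm~\ref{alg:main} costs $O(mnr)$.

\paragraph{A semidefinite program.}
The second method comes from a short uniqueness argument. Suppose $L+S=L'+S'$, where both pairs satisfy A1 and A2, and let $P'$ be the projector onto the column space of $L'$. Then $\Delta=L-L'$ has $2\alpha$-sparse support and $(I-P')\Delta(I-Q)=0$. By the Cauchy--Schwarz inequality in each column and row,
\begin{equation}\label{eq:unique}
\|\Delta\|_F^2\le\|P'\Delta\|_F^2+\|\Delta Q\|_F^2\le(2\eta+2\eta)\|\Delta\|_F^2 .
\end{equation}
So $\Delta=0$ if $\eta<1/4$. We construct a convex relaxation in which this argument remains valid.

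The variables are a matrix $Y\in\R^{m\times n}$ with rows $y_i^T$, symmetric $n\times n$ matrices $M_1,\dots,M_m$, symmetric $m\times m$ matrices $\Gamma_1,\dots,\Gamma_n$, and a symmetric matrix $H$ of order $m+n$. Define the affine expression
\[
G=\begin{bmatrix}I&D-Y\\(D-Y)^T&D^TD-D^TY-Y^TD+\sum_iM_i\end{bmatrix},
\]
and partition $H$ in the same way. The program is
\begin{equation}\label{eq:sdp}
\text{minimize }\tr H_{22}
\end{equation}
subject to the following constraints, for all $i\le m$ and $j\le n$:
\begin{gather}
y_iy_i^T\preceq M_i\preceq a\Diag(M_i),\tag{C1}\\
0\preceq H\preceq G,\qquad \Gamma_j\succeq0,\tag{C2}\\
\begin{bmatrix}De_j-z\\-e_j\end{bmatrix}^T\Big(H-\frac12G\Big)\begin{bmatrix}De_j-z\\-e_j\end{bmatrix}\ge z^T\big(b\Diag(\Gamma_j)-\Gamma_j\big)z\quad\text{for all }z\in\R^m.\tag{C3}
\end{gather}
The first inequality in (C1) is a linear matrix inequality by the Schur complement. Constraint (C3) says that a quadratic polynomial in $z$ is non-negative, so it is a linear matrix inequality of order $m+1$. The output is $\wh S=Y$ and $\wh L=D-Y$. The program uses $\alpha$, but neither $r$ nor $\mu$.

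In the intended solution, $G$ is the Gram matrix of $[I\ \ D-S]$, and $H$ is the Gram matrix of the same columns after the column space of $L$ has been projected out. Constraints (C3) and (C1) supply the two terms $2\eta$ in \eqref{eq:unique}.

\subsection{Theoretical Guarantee}\label{sec:thm}

Our first theorem replaces both the local convergence theorem and the initialization theorem of \cite{CCW}.

\begin{theorem}[Global Linear Convergence]\label{thm:fast}
Assume A1, A2 and $\alpha\mu r<1/400$, and let $\gamma=20\sqrt{\alpha\mu r}<1$. The iterates of Algorithm~\ref{alg:main} satisfy, for all $k\ge0$,
\[
\|L_{k+1}-L\|_F\le\gamma\|L_k-L\|_F+9\|N\|_F,\qquad
\|S_k-S\|_F\le\tfrac12\|L_k-L\|_F+3\|N\|_F .
\]
In particular, if $L_0=0$, then $\|L_k-L\|_F\le\gamma^k\|L\|_F+9\|N\|_F/(1-\gamma)$.
\end{theorem}

The theorem in \cite{CCW} also places the support of the sparse estimate inside $\Omega$. One more step gives this here. If $N=0$, the computable number $\xi_k=\frac{\gamma}{1-\gamma}\|L_k-L_{k-1}\|_F$ decays geometrically and is at least $\|L_k-L\|_F$. Keeping the entries of $D-L_k$ of magnitude above $\xi_k$ therefore yields a matrix that is supported in $\Omega$ and is within $2\xi_k$ of $S$ in every entry.

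The next two theorems identify the best possible constant.

\begin{theorem}[Recovery up to the Threshold]\label{thm:sdp}
Assume A1, A2 and $\alpha\mu r<1/4$. If $N=0$, then \eqref{eq:sdp} attains its minimum, and every minimizer gives $\wh L=L$ and $\wh S=S$. For arbitrary $N$ and $0<\epsilon\le1$, one can compute deterministically, in $(m+n)^{O(1)}\log(2/\epsilon)$ operations, a feasible point with
\[
\max\big\{\|\wh L-L\|_F,\ \|\wh S-S\|_F\big\}\le\frac{4\|N\|_F+2\epsilon\|D\|_F}{\sqrt{1-4\alpha\mu r}} .
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:lower}
Let $r,s,h$ be positive integers with $s\le h$, and let $m=n\ge4hr$. Put $\mu=n/(4hr)$ and $\alpha=s/n$, so that $\alpha\mu r=s/(4h)$. There are two decompositions $L+S+N=L'+S'+N'$, both satisfying A1 and A2 with $\kappa=1$, such that $L\ne L'$ and
\[
\|N\|_F=\|N'\|_F=\tfrac12\sqrt{1-4\alpha\mu r}\,\|L-L'\|_F .
\]
\end{theorem}

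For $s=h$ the noise vanishes. Thus exact recovery is impossible at $\alpha\mu r=1/4$, for every rank and, with suitable $n$, every rational $\mu\ge1$. For $s<h$, any estimator has error at least $\|N\|_F/\sqrt{1-4\alpha\mu r}$ on one of the two instances. The noise term in Theorem~\ref{thm:sdp} is therefore optimal up to the factor $4$.

The program \eqref{eq:sdp} is large, but it suffices to solve it on small submatrices.

\begin{theorem}[The Threshold in Nearly Linear Time]\label{thm:sub}
Assume A1, A2, $N=0$ and $4\alpha\mu r\le1-g$, where $0<g\le1/2$. Given $r,\mu,g$ and $0<\epsilon\le1$, a randomized algorithm using
\[
(m+n)\big(\mu r\,g^{-1}\log(m+n)\big)^{O(1)}\log(2/\epsilon)
\]
operations returns a matrix $\wh L$ in factored form. With probability at least $1-1/(m+n)$, it has rank at most $r$ and $\|\wh L-L\|_2\le\epsilon\|D\|_F$.
\end{theorem}

Hence there is an absolute constant $c>0$ such that, for $m=n$, fixed $g$ and $\mu r\le n^c$, the cost is $O(n^2r+n^2\log(2/\epsilon))$ even after multiplying out the factors. This is within the cost of AccAltProj.

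\subsection{Related Work}\label{sec:related}

Table~\ref{tab} lists guarantees under A1 and A2, in our normalization of $\mu$. Hsu, Kakade and Zhang \cite{HKZ} give the explicit condition $\eta\le1/15$ for the nuclear norm and $\ell_1$ program. Their general conditions contain a free parameter. Letting it tend to $1$ gives $\eta<1/6$ and $\eta<(1-4\eta)(1-6\eta)$, that is, $\eta<1/8$. That the order $1/(\mu r)$ cannot be exceeded is noted in \cite{NNSAJ}. We are not aware of an earlier determination of the sharp constant, or of an algorithm attaining it.

\begin{table}[h]
\centering
\caption{Guarantees for $m=n$ and $N=0$, with a fixed margin in each strict inequality. Here $\ell=\log(2/\epsilon)$. For earlier methods, logarithmic factors due to sorting or to iterative SVDs are omitted.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|}
\hline
Method & Condition on $\eta=\alpha\mu r$ & Total cost\\
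\hline\hline
AccAltProj \cite{CCW} & $\eta\lesssim1/\max\{r\kappa^3,\sqrt\mu\, r\kappa,\mu r\}$ & $n^2r\ell$\\
GD \cite{YPCC} & $\eta\lesssim1/\max\{\sqrt r\,\kappa^{1.5},\kappa^2\}$ & $\kappa n^2r\ell$\\
ScaledGD \cite{TMC} & $\eta\lesssim1/(\sqrt r\,\kappa)$ & $n^2r\ell$\\
AltProj \cite{NNSAJ} & $\eta\le1/512$ & $n^2r^2\ell$\\
PG-RMC \cite{CGJ} (randomized) & $\eta\lesssim1$ & $n\mu^2r^3\ell^2\log^{O(1)}n$\\
Nuclear norm and $\ell_1$ \cite{HKZ} & $\eta<1/8$ & polynomial\\
\hline
Theorem~\ref{thm:fast} & $\eta<1/400$ & $n^2r\ell$\\
Theorem~\ref{thm:sdp} & $\eta<1/4$ (sharp) & $n^{O(1)}\ell$\\
Theorem~\ref{thm:sub} (randomized) & $\eta<1/4$ (sharp) & $n(\mu r\log n)^{O(1)}\ell$\\
\hline
\end{tabular}
\end{table}

The result closest to Theorem~\ref{thm:fast} is that of Cherapanamjeri, Gupta and Jain \cite{CGJ}. Their stagewise method samples entries, tolerates the optimal order of $\alpha$, and is faster than Algorithm~\ref{alg:main} when $\mu r$ is small. Theorem~\ref{thm:fast} adds a deterministic $O(n^2r\ell)$ bound for all ranks, contraction from every starting point, and error $O(\|N\|_F)$ for arbitrary noise. The recent analysis of $\ell_0$ alternating minimization in \cite{LLSWZ} gives linear convergence locally, under a contraction hypothesis. Random supports allow more outliers \cite{CLMW}, but that is a different model.

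Several of our tools are borrowed. The operator $\mathcal F_r$ and the proof of Lemma~\ref{lem:fd} are from Ghashami, Liberty, Phillips and Woodruff \cite{GLPW}. The operator $\mathcal T_\alpha$ is the classical greedy algorithm for weighted $b$-matching, and thresholding with row and column quotas was used for RPCA in \cite{YPCC}. The cone $\{M:0\preceq M\preceq a\Diag(M)\}$ is the spartrahedron studied by Cifuentes and Li \cite{CL}. Relaxations of RPCA with a lifted projection matrix appear in \cite{BCJ}. Turning a uniqueness proof into a semidefinite program is the approach of sum-of-squares robust estimation \cite{HL,KSS}. Solving RPCA on submatrices and combining the answers follows \cite{MTJ,CHHN}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:fast}}

The contraction comes from the trim, which turns a Frobenius error into an error that is smaller by a factor of order $\sqrt\eta$ on every $\alpha$-sparse set (Lemma~\ref{lem:trim}). The two projections lose only constant factors (Lemmas~\ref{lem:greedy} and \ref{lem:fd}).

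\begin{lemma}\label{lem:flat}
If every row of $A\in\R^{m\times r}$ has squared norm at most $c\mu r/m$, then $\|AB\|_\alpha^2\le c\eta\|B\|_F^2$ for all $B\in\R^{r\times n}$. Likewise, $\|ZQ\|_\alpha^2\le\eta\|ZQ\|_F^2$ for all $Z\in\R^{m\times n}$.
\end{lemma}

\begin{proof}
We have $(AB)_{ij}^2\le(c\mu r/m)\|Be_j\|_2^2$, and an $\alpha$-sparse set has at most $\alpha m$ positions in column $j$. The second claim is the same argument applied to the rows of $ZQ=(ZV)V^T$.
\end{proof}

\begin{lemma}\label{lem:trim}
If $X$ has rank at most $r$, then
\[
\|\GTrim(X)-L\|_\alpha\le(\sqrt2+\sqrt3)\sqrt\eta\,\|X-L\|_F .
\]
\end{lemma}

\begin{proof}
Write $\wt X=\GTrim(X)$, $\Delta=X-L$ and $p=\mu r/m$. Let $\wh U_t$ and $\wt U_t$ be the first $t$ columns of $\wh U$ and $\wt U$. Since $\|e_i^TP\wh U_t\|_2^2\le\|e_i^TP\|_2^2\le p$,
\[
\|e_i^T\wh U_t\|_2^2\le2p+2\|e_i^T(I-P)\wh U_t\|_2^2 .
\]
By \eqref{eq:trim}, $\wt U_{il}$ lies between $0$ and $\wh U_{il}$, so $(\wh U_{il}-\wt U_{il})^2\le\wh U_{il}^2-\wt U_{il}^2$. Hence, for every $t$,
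\[
\|\wh U_t-\wt U_t\|_F^2\le\sum_i\max\big\{0,\ \|e_i^T\wh U_t\|_2^2-2p\big\}\le2\|(I-P)\wh U_t\|_F^2 .
\]
Multiply by $\wh\sigma_t^2-\wh\sigma_{t+1}^2\ge0$, where $\wh\sigma_{r+1}=0$, and sum over $t$. Column $l$ receives total weight $\wh\sigma_l^2$. As $(I-P)L=0$, we obtain
\begin{equation}\label{eq:move}
\|X-\wt X\|_F^2\le2\|(I-P)X\|_F^2\le2\|\Delta\|_F^2 .
\end{equation}
Since $L(I-Q)=0$, we also have
\[
\wt X-L=(\wt X-L)Q+\wt U\,\wh\Sigma\wh V^T(I-Q),\qquad\|\wh\Sigma\wh V^T(I-Q)\|_F=\|\Delta(I-Q)\|_F .
\]
The rows of $\wt U$ have squared norm at most $2p$. Lemma~\ref{lem:flat} and \eqref{eq:move} give
\[
\|\wt X-L\|_\alpha\le\sqrt\eta\,\Big(\sqrt2\|\Delta\|_F+\|\Delta Q\|_F+\sqrt2\|\Delta(I-Q)\|_F\Big).
\]
By the Cauchy--Schwarz inequality, the last two terms in the bracket sum to at most $\sqrt3\|\Delta\|_F$.
\end{proof}

\begin{lemma}\label{lem:greedy}
For every $E\in\R^{m\times n}$, $\ \|\mathcal T_\alpha(S+E)-S\|_F\le2.62\,\|E\|_\alpha$.
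\end{lemma}

\begin{proof}
Let $R=S+E$ and $\delta=\|E\|_\alpha$, and let $\Lambda$ be the final selected set. Some row has $a+1$ entries, or some column has $b+1$ entries, of magnitude at least $\zeta$. One of them lies outside $\Omega$, where $R=E$. So $\zeta\le\delta$. We claim that
\begin{equation}\label{eq:missed}
\|\cP_{\Omega\setminus\Lambda}R\|_F^2\le2\|\cP_{\Lambda\setminus\Omega}R\|_F^2+\zeta^2/100\le2.01\,\delta^2 .
\end{equation}
The second inequality holds because $R=E$ on the $\alpha$-sparse set $\Lambda\setminus\Omega$. The first is trivial if $\zeta=0$, since then $R$ vanishes outside $\Lambda$.

If $\zeta>0$, each position in $\Omega\setminus\Lambda$ was rejected because its row or its column was already full. Assign it one such cause. A full row contains $a$ positions of $\Lambda$ and at most $a$ of $\Omega$, so it contains at least as many of $\Lambda\setminus\Omega$ as of $\Omega\setminus\Lambda$. The positions of $\Omega$ rejected by rows can therefore be mapped injectively to positions of $\Lambda\setminus\Omega$ that were accepted earlier. By the visiting order, the square of a rejected entry exceeds the square of its image by at most $\zeta^2/(100mn)$. The same holds for columns. Summing over the at most $mn$ rejected positions proves \eqref{eq:missed}.

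Finally, $\mathcal T_\alpha(R)-S$ equals $E$ on $\Lambda$, equals $E-R$ on $\Omega\setminus\Lambda$, and vanishes elsewhere. Its squared norm is at most $\big(1+(1+\sqrt{2.01})^2\big)\delta^2\le(2.62\,\delta)^2$.
\end{proof}

\begin{lemma}\label{lem:fd}
For every $Y\in\R^{m\times n}$, $\ \|\mathcal F_r(Y)-L\|_F\le(1+\sqrt2)\|Y-L\|_F$.
\end{lemma}

\begin{proof}
Each replacement of $B$ subtracts from $B^TB$ a positive semidefinite matrix with spectral norm $\sigma_{2r}^2$ and trace at least $2r\sigma_{2r}^2$. So for the final $B$, the matrix $C=Y^TY-B^TB$ satisfies $C\succeq0$ and $\|C\|_2\le\tr C/(2r)$. Since $Q$ has rank $r$, it follows that $\tr C\le2\langle I-Q,C\rangle$. By the optimality of $W$ for $B$,
\begin{align*}
\|Y(I-WW^T)\|_F^2&\le\|B(I-WW^T)\|_F^2+\tr C\\
&\le\|B(I-Q)\|_F^2+2\langle I-Q,C\rangle\le2\|Y(I-Q)\|_F^2\le2\|Y-L\|_F^2 .
\end{align*}
The triangle inequality finishes the proof.
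\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We have $D-\wt L_k=S+(L-\wt L_k+N)$ and $\sqrt2+\sqrt3<3.15$. Lemmas~\ref{lem:trim} and \ref{lem:greedy} give
\[
\|S_k-S\|_F\le8.26\sqrt\eta\,\|L_k-L\|_F+2.62\|N\|_F ,
\]
which implies the bound on $S_k$. Since $D-S_k-L=S-S_k+N$, Lemma~\ref{lem:fd} gives
\[
\|L_{k+1}-L\|_F\le2.42\big(8.26\sqrt\eta\,\|L_k-L\|_F+3.62\|N\|_F\big)\le\gamma\|L_k-L\|_F+9\|N\|_F .
\]
The last claim follows by summing a geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sdp}}

We show that the true decomposition gives a feasible point of small value, that every feasible point of small value is close to the truth, and that such a point can be computed. Throughout, $\eta<1/4$ and $X:=D-S=L+N$.

\begin{lemma}\label{lem:split}
If $K\succeq0$ and $|T|\le s$, then $K_T\preceq s\Diag(K_T)$ and $K\preceq2K_T+2K_{T^c}$.
\end{lemma}

\begin{proof}
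Both claims are linear in $K$, so we may take $K=xx^T$. Tested on a vector $v$, the first reads $(\sum_{l\in T}v_lx_l)^2\le s\sum_{l\in T}v_l^2x_l^2$. The second is an instance of $(t_1+t_2)^2\le2t_1^2+2t_2^2$.
\end{proof}

\begin{lemma}\label{lem:complete}
The program \eqref{eq:sdp} has a feasible point with $Y=S$ and $\tr H_{22}\le\|N\|_F^2$.
\end{lemma}

\begin{proof}
Take $Y=S$ and $M_i=y_iy_i^T$. Then (C1) holds by Lemma~\ref{lem:split}, and $G=[I\ \ X]^T[I\ \ X]$. Put
\[
H=[I\ \ X]^T(I-P)[I\ \ X].
\]
Then $0\preceq H\preceq G$ and $\tr H_{22}=\|(I-P)N\|_F^2\le\|N\|_F^2$.

Fix $j$, let $T=\supp(Se_j)$, and put $\Gamma_j=2P_{T^c}\succeq0$. By Lemma~\ref{lem:split}, $P\preceq2b\Diag(P_T)+\Gamma_j$. With A1, this gives
\begin{equation}\label{eq:cert}
P+b\Diag(\Gamma_j)-\Gamma_j\preceq2b\Diag(P)\preceq2\eta I\preceq\tfrac12I .
\end{equation}
For $z\in\R^m$ let $v=(De_j-z)-Xe_j=Se_j-z$. The left side of (C3) equals $v^T(\frac12I-P)v$. Since $v=-z$ outside $T$, the right side equals $v^T(b\Diag(\Gamma_j)-\Gamma_j)v$. So (C3) follows from \eqref{eq:cert}.
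\end{proof}

\begin{lemma}\label{lem:sound}
Every feasible point of \eqref{eq:sdp} satisfies
\[
\|Y-S\|_F\le\sqrt{\frac2{1-4\eta}}\,\Big(\|N\|_F+\sqrt{\tr H_{22}}\Big).
\]
\end{lemma}

\begin{proof}
Let $s_i^T$ be the rows of $S$, and put $B=\begin{bmatrix}X\\-I\end{bmatrix}$ and $K=B^TGB$. Since
\[
G_{22}=(D-Y)^T(D-Y)+\sum_i(M_i-y_iy_i^T)
\]
and $X-(D-Y)=Y-S$, we have
\[
K=\sum_iK^{(i)},\qquad K^{(i)}=(y_i-s_i)(y_i-s_i)^T+M_i-y_iy_i^T .
\]
By (C1), $K^{(i)}\succeq0$ and $\tr K\ge\|Y-S\|_F^2$.

We first use the sparsity of the rows. Let $T=\supp(s_i)$. Then $K^{(i)}_{T^c}=(M_i)_{T^c}$, so restricting (C1) to a principal submatrix gives $K^{(i)}_{T^c}\preceq a\Diag(K^{(i)}_{T^c})$. Together with both parts of Lemma~\ref{lem:split}, this yields $K^{(i)}\preceq2a\Diag(K^{(i)})$. Summing over $i$ and using $Q_{jj}\le\mu r/n$, we get
\begin{equation}\label{eq:rows}
\langle Q,K\rangle\le2\eta\tr K .
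\end{equation}

Next we use the sparsity of the columns. Put $z=Se_j$ in (C3). The vector on the left is then $Be_j$. The right side is $\langle\Gamma_j,\ b\Diag(zz^T)-zz^T\rangle$, which is non-negative by Lemma~\ref{lem:split}. Summing over $j$ gives
\begin{equation}\label{eq:cols}
\tfrac12\tr K\le\tr(B^THB)=\|H^{1/2}BQ\|_F^2+\|H^{1/2}B(I-Q)\|_F^2 .
\end{equation}
Since $H\preceq G$, the first term on the right is at most $\langle Q,K\rangle$. For the second, $X(I-Q)=N(I-Q)$ and $H_{11}\preceq I$ imply
\[
\|H^{1/2}B(I-Q)\|_F\le\left\|H^{1/2}\begin{bmatrix}N\\0\end{bmatrix}\right\|_F+\left\|H^{1/2}\begin{bmatrix}0\\I\end{bmatrix}\right\|_F\le\|N\|_F+\sqrt{\tr H_{22}} .
\]
Substituting these bounds and \eqref{eq:rows} into \eqref{eq:cols} gives $(\frac12-2\eta)\tr K\le(\|N\|_F+\sqrt{\tr H_{22}})^2$.
\end{proof}

\begin{lemma}\label{lem:solve}
A feasible point with $\tr H_{22}\le\|N\|_F^2+\epsilon^2\|D\|_F^2$ can be computed in $(m+n)^{O(1)}\log(2/\epsilon)$ operations.
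\end{lemma}

\begin{proof}
We use the standard guarantee for the ellipsoid method \cite[Chapter 5]{BN}. Suppose a closed convex set in $\R^d$ has a separation oracle, lies in a given ball of radius $\rho_1$, and contains a ball of radius $\rho_0$. Then a point of the set that minimizes $\langle f,\cdot\rangle$ to within $\epsilon'$ can be found with $d^{O(1)}\log(2+\|f\|_2\rho_1^2/(\rho_0\epsilon'))$ operations and oracle calls. For a linear matrix inequality, symmetric Gaussian elimination provides the oracle.

The point $Y=0$, $M_i=0$, $\Gamma_j=0$, $H=G$ is always feasible and has value $\|D\|_F^2$. This settles the case $D=0$, so by scaling we may assume $\|D\|_F=1$. If $a=1$, the second inequality in (C1) just says that $M_i$ is diagonal. In that case we drop it, along with the off-diagonal variables.

For the inner ball, take $Y=0$, $M_i=I$, $\Gamma_j=I/(8m)$ and $H=\frac34G$. The quadratic form of $G$ is $\|u+Dv\|_2^2+m\|v\|_2^2$, so $G\succeq\frac13I$. The left side of (C3) is $\frac14(\|z\|_2^2+m)$, and the right side is at most $\frac18\|z\|_2^2$. Thus every matrix that is required to be positive semidefinite has least eigenvalue at least $1/(12m)$. The coefficients of the constraints are polynomially bounded, so a ball of radius $(m+n)^{-O(1)}$ around this point is feasible.

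For the outer ball, we check that some feasible point of norm $(m+n)^{O(1)}$ has value at most $\|N\|_F^2$. If $\|N\|_F\ge1$, the first point above will do. Otherwise Lemma~\ref{lem:flat} gives
\[
(1-\eta)\|L\|_F^2\le\|\cP_{\Omega^c}L\|_F^2=\|\cP_{\Omega^c}(D-N)\|_F^2\le4 .
\]
So $\|S\|_F\le5$, and the point of Lemma~\ref{lem:complete} will do. Now apply the ellipsoid method, with $\epsilon'=\epsilon^2$, to the intersection of the feasible set with a ball of radius $(m+n)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
If $N=0$, the minimum is $0$ by Lemma~\ref{lem:complete}, and every minimizer has $Y=S$ by Lemma~\ref{lem:sound}. In general, Lemmas~\ref{lem:sound} and \ref{lem:solve} give a point with
\[
\|\wh S-S\|_F\le\frac{\sqrt2\,(2\|N\|_F+\epsilon\|D\|_F)}{\sqrt{1-4\eta}} .
\]
The theorem follows because $\wh L-L=S-\wh S+N$ and $1+2\sqrt2<4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

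\begin{proof}
Let $u\in\R^{4h}$ be the all-ones vector, and let $v$ be obtained from $u$ by negating its last $2h$ entries. Let $L$ and $L'$ be block diagonal, with $r$ blocks equal to $uu^T$ and to $vv^T$ respectively, padded with zeros to size $n\times n$. Both have $r$ non-zero singular values, all equal. The rows of their singular vector matrices have squared norm at most $1/(4h)=\mu r/n$, so A1 holds.

The difference $\Delta=L-L'$ consists of $2r$ blocks of size $2h\times2h$, lying in disjoint rows and disjoint columns, with all entries equal to $2$. Split each block into its $2h$ cyclic diagonals. Assign $s$ of them to $\Delta_1$, another $s$ to $\Delta_2$, and the remaining $2h-2s$ to $\Delta_3$. Then $\Delta_1$ and $\Delta_2$ have $\alpha$-sparse supports, and
\[
L-\Delta_1-\tfrac12\Delta_3=L'+\Delta_2+\tfrac12\Delta_3,\qquad\|\Delta_3\|_F^2=\Big(1-\frac sh\Big)\|\Delta\|_F^2 .
\]
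Take $S=-\Delta_1$, $S'=\Delta_2$ and $N'=-N=\frac12\Delta_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

We use the matrix Chernoff inequality \cite{Tropp} in the following form. Let $Z$ be a sum of independent positive semidefinite $d\times d$ matrices of spectral norm at most $\rho$, and let $0<\theta<1$. If $\mathbb EZ\succeq\lambda I$, then $Z\succeq(1-\theta)\lambda I$ except with probability at most $de^{-\theta^2\lambda/(3\rho)}$. If $\mathbb EZ\preceq\lambda I$, then $Z\preceq(1+\theta)\lambda I$ with the same bound on the failure probability.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Increase $\alpha$ to $(1-g)/(4\mu r)$, which is at least $1/(8\mu r)$. Put $\theta=g/10$ and $w=C_0\mu rg^{-2}\log(m+n)$, where $C_0$ is a large absolute constant. In this proof, the subscripts $\cI$ and $\cJ$ select submatrices.

\medskip\noindent
(i) \emph{Partition.} Assign the rows independently and uniformly to $k_1=\max\{1,\lfloor m/w\rfloor\}$ classes, and the columns to $k_2=\max\{1,\lfloor n/w\rfloor\}$ classes. We require that for every row class $\cI$ and every $j$,
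\begin{equation}\label{eq:good}
\Big||\cI|-\frac m{k_1}\Big|\le\frac{\theta m}{k_1},\qquad
|\cI\cap\supp(Se_j)|\le\frac{(1+\theta)\alpha m}{k_1},\qquad
U_\cI^TU_\cI\succeq\frac{1-\theta}{k_1}I,
\end{equation}
and that the analogous statements hold for the column classes. If $k_1=1$, then \eqref{eq:good} is immediate. Otherwise $m/k_1\ge w$. Apply the Chernoff inequality with $d=\rho=1$ to the first two conditions, and with $d=r$ and $\rho=\mu r/m$ to the third. Each fails with probability at most
\[
2r\exp\big(-\theta^2w/(24\mu r)\big)=2r(m+n)^{-C_0/2400}.
\]
There are $O(mn)$ conditions in all. For large $C_0$ they hold simultaneously with probability at least $1-1/(m+n)$. Assume that they do.

\medskip\noindent
(ii) \emph{Solving blocks.} Every class has at most $3w$ elements. (The algorithm stops if this is not so.) For a row class $\cI$ and a column class $\cJ$, the block $L_{\cI\cJ}=U_\cI\Sigma V_\cJ^T$ has rank $r$. The projector onto its column space is $U_\cI(U_\cI^TU_\cI)^{-1}U_\cI^T$, whose diagonal entries are at most $k_1\mu r/((1-\theta)m)$. The row space is treated in the same way. By \eqref{eq:good}, the block satisfies A1 and A2 with
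\[
\mu'=\frac{1+\theta}{1-\theta}\mu,\qquad\alpha'=\frac{1+\theta}{1-\theta}\alpha,\qquad4\alpha'\mu'r\le\frac{1-g}{1-4\theta}\le1-\frac g2 .
\]
Let $\cI$ and $\cJ$ now be the first row class and the first column class. Apply Theorem~\ref{thm:sdp}, with accuracy $\epsilon\sqrt g/(30(m+n))$, to the $k_1+k_2-1$ blocks in the rows $\cI$ or the columns $\cJ$. Let $\nu\le\|D\|_F$ be the Frobenius norm of $D$ on the union of these blocks, and put $\delta=\epsilon\nu/(10(m+n))$. Summing the squared errors of the blocks, we obtain estimates $\wh C$, $\wh R$ and $\wh W$ of
\[
C=L_{:,\cJ},\qquad R=L_{\cI,:},\qquad W=L_{\cI\cJ},
\]
each with Frobenius error at most $\delta$.

\medskip\noindent
(iii) \emph{Assembly.} Let $Z$ be obtained from $\wh W$ by setting the singular values that are at most $\delta$ to zero. Then $\|Z-W\|_2\le2\delta$, and $Z$ has rank at most $r$ by Weyl's inequality. Return $\wh L=\wh CZ^+\wh R$. The total cost is $(m+n)w^{O(1)}\log(2/\epsilon)$.

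To bound the error, put $A=UU_\cI^+$, $B=(VV_\cJ^+)^T$ and $\tau=\sqrt{m+n}$. Then $C=AW$, $R=WB$ and $L=AWB$. By \eqref{eq:good}, $\|A\|_2$ and $\|B\|_2$ are at most $\tau$. Hence $\wh C=A\wh W+E_1$ and $\wh R=\wh WB+E_2$, where $\|E_1\|_2,\|E_2\|_2\le2\tau\delta$. Since $\wh WZ^+\wh W=Z$,
\[
\wh L-L=A(Z-W)B+E_1Z^+\wh WB+A\wh WZ^+E_2+E_1Z^+E_2 .
\]
The matrices $Z^+\wh W$ and $\wh WZ^+$ are orthogonal projectors, and $\delta\|Z^+\|_2\le1$. Therefore
\[
\|\wh L-L\|_2\le(2+2+2+4)\tau^2\delta\le\epsilon\|D\|_F .\qedhere
\]
\end{proof}

\section{Discussion and Future Direction}\label{sec:disc}

Under A1 and A2, the threshold for uniqueness and the threshold for polynomial time recovery coincide at $\alpha\mu r=1/4$. The cost of AccAltProj suffices for the optimal order of $\alpha$ at every rank, and for the optimal constant when $\mu r$ is at most a small power of the dimension.

Three matters remain. First, the exponents in Theorems~\ref{thm:sdp} and \ref{thm:sub} come from a general purpose solver and are large. We do not know whether every constant below $1/4$ can be attained in $O(mnr\log(1/\epsilon))$ operations for all ranks. Second, Theorem~\ref{thm:fast} concerns a modified iteration. It makes no claim about the unmodified AccAltProj, and we have not compared the two numerically. Third, we have treated only fully observed matrices, and the sharp threshold under partial observation is a natural next question.

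\end{document}
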